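# Capacity Region of the Finite-State Multiple Access Channel with Feedback and Input-Dependent States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuter and Weissman expressed the capacity region of the finite-state multiple access channel (FS-MAC) as a limit of directed-information regions in two main cases: indecomposable channels without feedback, and channels with feedback whose state process is stationary, ergodic and unaffected by the inputs. We remove the hypotheses on the channel and study what must be assumed about the initial state. For arbitrary time-invariant feedback we prove the following.

- A directed-information formula gives the capacity region of *every* FS-MAC whose initial state is unknown, or is stationary under uniform i.i.d. inputs.
- The formula holds for *every* initial distribution if the channel is *joinable*, a condition on the states and the feedback alone. When one encoder's feedback determines the other's, the condition is exact: without it, the formula fails for some channel with the same state and feedback dynamics.
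- No limit formula covers all channels and all initial states. Even for connected indecomposable channels, the directed-information regions need not converge, and membership in the capacity region is $\Pi^0_3$-complete.

As applications, we settle connected unifilar FS-MACs with perfect feedback and indecomposable FS-MACs with full-support feedback. We also give a finite test for zero capacity.

## I. Introduction

The capacity region of the memoryless multiple access channel (MAC) was found by Ahlswede [2]. Gaarder and Wolf [3] discovered that feedback can enlarge it, and Cover and Leung [4] gave an inner bound for the feedback case. Kramer [5] obtained a multi-letter description of the feedback region from code-trees and Massey's directed information [6].

Permuter and Weissman [1] combined this approach with Gallager's theory of finite-state channels [7]. They gave inner and outer bounds for every FS-MAC. The bounds meet for indecomposable channels without feedback [1, Thm. 7]. With feedback, they meet when the state is a stationary ergodic Markov chain that the inputs do not affect [1, Thm. 8], or such a chain together with the last few inputs [1, Sec. IX-B]. The journal version, with Chen, also restricts the state process when feedback is present. We know of no later theorem of this kind for general input-dependent states.

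More is known for one user. The general bounds are in [8]. The feedback capacity has been determined for connected unifilar channels with known initial state [9], and for connected channels whose state is known to the encoder [10]; see the survey [11]. Dabora and Goldsmith [12] studied indecomposable channels with feedback. They removed the dependence on the initial state for a class in which the state is a function of the recent inputs and outputs. In these settings the encoder can follow the state. In a MAC this generally fails, even with perfect feedback, because neither encoder knows the other's inputs.

On the negative side, uncomputability and undecidability of finite-state capacities are treated in [13]–[15]. Uncomputability is compatible with a limit formula, since the limit of a computable sequence need not be computable. Han's information-spectrum formula [16] applies to arbitrary MACs, but it is not a limit of mutual-information regions.

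In this work we first extend [1, Thm. 8] to every FS-MAC (Theorem 4). We then ask for the strongest possible extension, namely the same formula for every channel and every initial state. This statement is false. Theorem 5 gives the condition under which it is true, and Theorem 6 shows that no other limit formula can replace it in general.

Several ingredients come from earlier work. When all initial states are possible, the inner bound of [1], with its minimum over states, is tight by Fano's inequality, as for compound channels [17]. Theorem 4 replaces that minimum by stationary laws, using a randomized version of the waiting period in [1, Sec. IX]. The proof of Theorem 5 uses supports of the hidden state, as is done for partially observed Markov decision processes [18], and nested knowledge sets as in [19]. The proof of Theorem 6 adapts the two-prover signature scheme of Feige and Shamir [20]; see also [21].

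Section II sets up the model and Section III collects the tools. Section IV states the main theorems, and Section V applies them. Sections VI–VIII contain the proofs, and Section IX lists what remains open.

## II. Channel Model

All alphabets are finite and logarithms are binary. An FS-MAC is a kernel $P(y,s'|\mathbf x,s)$, where $\mathbf x=(x_1,x_2)$ is the input pair and $s,s'\in\mathcal S$ are the old and new states. After each use, encoder $l$ observes $z_l=f_l(y)\in\mathcal Z_l$. The feedback is *perfect* if $z_1=z_2=y$. It is *nested* if one of $z_1,z_2$ is a function of the other. Nested feedback includes absent, perfect, common and one-sided feedback.

The initial state $S_0$ has law $\pi$, is independent of the messages, and is not revealed. We identify a state with its point mass. A pair $(R_1,R_2)$ is achievable if there are codes of every length $n$, with $\lceil 2^{nR_l}\rceil$ equally likely messages for user $l$, whose average error probability tends to zero. The capacity region $\mathcal C(\pi)$ is the closure of the set of achievable pairs. It depends only on the support of $\pi$. Full support models an *unknown* initial state.

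The channel is:

- *connected* if every state can be reached from every other with positive probability under some input word;
- *indecomposable* if $\max|P(s_n|\mathbf x^n,s_0)-P(s_n|\mathbf x^n,s_0')|\to0$, where the maximum is over all states and all fixed input words [7];
- *unifilar* if $s'$ is a function of $(s,\mathbf x,y)$.

The *feedback kernel* $K(z_1,z_2,s'|\mathbf x,s)$ is the law of the feedback and the new state induced by $P$. An *extension* of $K$ is an FS-MAC in which user $l$ inputs a pair $(x_l,d_l)$, and whose feedback kernel equals $K$ for all $d_1,d_2$.

For sets $A_n\subseteq\mathbb R^2$, $\liminf A_n$ consists of the limits of sequences $a_n\in A_n$, and $\limsup A_n$ consists of the limits of their subsequences. Both sets are closed. When they agree we write $\lim A_n$.

## III. Directed Information

A *code-tree* of depth $n$ for user $l$ assigns an input to each feedback history of length less than $n$. An *input law* $Q$ is the law of two independent random trees $T_1,T_2$. Input laws induce exactly the products $Q(x_1^n\|z_1^{n-1})Q(x_2^n\|z_2^{n-1})$ used in [1]. With $S_0\sim\pi$ independent of the trees, put

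$$
\begin{aligned}
I_1(Q,\pi)&=I(T_1;Y^n|T_2)=I(X_1^n\to Y^n\|X_2^n),\\
I_2(Q,\pi)&=I(T_2;Y^n|T_1)=I(X_2^n\to Y^n\|X_1^n),\\
I_3(Q,\pi)&=I(T_1,T_2;Y^n)=I((X_1,X_2)^n\to Y^n).
\end{aligned}
$$

The right-hand equalities are the standard identities for code-trees [5], [1, Lemma 3]. We use only the mutual-information forms. Independence of the trees gives $\max(I_1,I_2)\le I_3\le I_1+I_2$. Lengthening the trees by constant inputs does not decrease any $I_k$.

Write $R_3=R_1+R_2$. For laws $\mu_1,\dots,\mu_r$ on $\mathcal S$, define

$$
\mathcal R_n(\mu_1,\dots,\mu_r)=\bigcup_Q\Big\{(R_1,R_2)\in\mathbb R_+^2:\ nR_k\le\min_j I_k(Q,\mu_j),\ k=1,2,3\Big\},
$$

where $Q$ has depth $n$. For $r=1$ this is the region $\mathcal R_n$ of [1].

We repeatedly use the fact that if $V$ takes at most $M$ values, then

$$|I(A;B|C)-I(A;B|C,V)|\le\log M. \tag{1}$$

**Lemma 1** (*Cutting a tree*). Let $Q$ be an input law whose first $g$ levels are a fixed pair of trees $\tau$. For $h=(z_1^g,z_2^g)$, let $Q^h$ be the law of the two subtrees rooted at $z_1^g$ and $z_2^g$. Let $P^\tau_\pi(h,s)$ be the probability that the feedback is $h$ and $S_g=s$. Then

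$$\Big|I_k(Q,\pi)-\sum_{h,s}P^\tau_\pi(h,s)\,I_k(Q^h,s)\Big|\le g\log|\mathcal Y|+\log|\mathcal S|.$$

In particular, $I_k(Q,\pi)$ is within $\log|\mathcal S|$ of $\sum_s\pi(s)I_k(Q,s)$.

*Proof.* Apply (1) with $V=(Y^g,S_g)$. Since $\tau$ is fixed, $V$ is independent of $(T_1,T_2)$. Given $V$, the remaining outputs are those of the channel started at $S_g$ and driven by the two subtrees. ∎

The next two lemmas are variants of [1, Thms. 5 and 6]. Lemma 2 is proved in the Appendix, in a form that allows one rate to be zero.

**Lemma 2** (*Inner bound*). Let $W$ be a finite random variable, and let $Q^w$ be an input law of depth $n$ for each value $w$. Suppose that

$$nR_k<\min_s\mathbf E\,I_k(Q^W,s)-\log|\mathcal S|$$

for each $k\in\{1,2\}$ with $R_k>0$, and for $k=3$ if both rates are positive. Then $(R_1,R_2)$ is achievable for every $\pi$.

**Lemma 3** (*Outer bound*). If the support of $\pi$ contains the supports of $\mu_1,\dots,\mu_r$, then $\mathcal C(\pi)\subseteq\liminf\mathcal R_n(\mu_1,\dots,\mu_r)$.

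*Proof.* Codes whose error probability vanishes under $\pi$ have vanishing error probability under each $\mu_j$. A code with independent messages defines an input law $Q$. Fano's inequality gives $nR_k\le I_k(Q,\mu_j)+n\epsilon_n$ for all $j,k$, with $\epsilon_n\to0$. Hence $((R_1-\epsilon_n)^+,(R_2-\epsilon_n)^+)\in\mathcal R_n(\mu_1,\dots,\mu_r)$. ∎

Our constructions will have outputs $y=(z_1,z_2,e)$, where $e$ is either a $D$-bit word or an erasure. If $N$ counts the unerased words among the first $n$, then

$$H(Y^n)\le nc+D\,\mathbf E N,\qquad c=1+\log(|\mathcal Z_1||\mathcal Z_2|). \tag{2}$$

## IV. Main Theorems

Fix any probability mass function $p$ on input pairs. It may, for instance, be uniform or concentrated on an idle input. Let

$$A_p(s,s')=\sum_{\mathbf x}p(\mathbf x)P(s'|\mathbf x,s),$$

and let $\mu_1,\dots,\mu_r$ be the stationary laws of the closed communicating classes of this matrix.

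**Theorem 4** (*Capacity region of an arbitrary FS-MAC*). For every FS-MAC, every time-invariant feedback, and every $\pi$ whose support contains these classes,

$$\mathcal C(\pi)=\lim_{n\to\infty}\mathcal R_n(\mu_1,\dots,\mu_r),$$

and the limit exists. This region is contained in $\mathcal C(\pi')$ for every $\pi'$. In particular, if $A_p$ has a unique stationary law $\mu$, then $\mathcal C(\mu)=\lim\mathcal R_n(\mu)$.

The stationary law is unique for every $p$ if the channel is indecomposable, and for uniform $p$ if it is connected. If the inputs do not affect the state, we recover [1, Thm. 8]. For uniform $p$ the closed classes are closed under all inputs. The theorem therefore covers every stationary law of $A_p$, after discarding the states of probability zero.

Other initial laws can behave differently, even for indecomposable channels. Take the states *start*, *dead*, $0$, $1$, with perfect feedback and user 2 silent. From *start* the channel dies with probability $1/2$; otherwise it moves to a random bit and outputs it. In state $0$ or $1$, user 1 must repeat that bit. If it does, the channel delivers one data bit, and moves to a new random bit which it also outputs. If it does not, the channel dies. The dead state is absorbing and has a constant output. Every long fixed input word kills this channel with probability close to one, so it is indecomposable. Yet $\mathcal C(\textit{start})=\{(0,0)\}$, while $(1/2,0)\in\liminf\mathcal R_n(\textit{start})$.

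The right condition must take feedback into account. For a state $s^*$ and a pair $\sigma$ of infinite code-trees, let

$$\Omega(s^*,\sigma)=\{(z_1^t,z_2^t,s):\ t\ge0,\ P^\sigma_{s^*}(z_1^t,z_2^t,s)>0\}.$$

These are the situations that can arise when $\sigma$ is used from $s^*$.

**Definition 1.** The channel is *joinable* if the following holds for all $s^*$, $\sigma$ and $\epsilon>0$. There are an integer $g\ge0$, a pair $\tau$ of trees of depth $g$, and maps $\phi_l:\mathcal Z_l^g\to\bigcup_{t\ge 0}\mathcal Z_l^t$, such that when $S_0$ is uniform and $\tau$ is used,

$$\Pr\{(\phi_1(Z_1^g),\phi_2(Z_2^g),S_g)\in\Omega(s^*,\sigma)\}\ge1-\epsilon. \tag{3}$$

Thus, from an unknown state, each encoder can invent a past such that the two pasts and the true state could have arisen from $s^*$. Only the support has to be matched, not the distribution. Joinability depends only on $K$ and passes to all extensions of $K$. Allowing $\tau$ and $\phi_l$ to depend on common randomness does not change the definition, by averaging.

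**Theorem 5** (*Arbitrary initial distribution*).

(a) For a joinable FS-MAC with any time-invariant feedback,

$$\mathcal C(\pi)=\lim_{n\to\infty}\mathcal R_n(\pi)\quad\text{for every }\pi. \tag{4}$$

The limit exists and does not depend on $\pi$.

(b) Let $K$ be a kernel with nested feedback. Then (4) holds for every extension of $K$ if and only if $K$ is joinable.

Let $C_\Sigma(s_0)$ be the largest sum rate in $\mathcal C(s_0)$. Recall that $\Pi^0_3$ is the class of problems of the form $\forall\exists\forall$ over a decidable predicate [22].

**Theorem 6** (*No general limit formula*). Consider connected indecomposable FS-MACs with rational transition probabilities, time-invariant feedback, and a given initial state $s_0$.

(a) For some such channel, $\lim\mathcal R_n(s_0)$ does not exist.

(b) Deciding whether a rational pair belongs to $\mathcal C(s_0)$ is $\Pi^0_3$-complete. Given an integer $D\ge1$, it is already $\Pi^0_3$-hard to distinguish $(D,0)\in\mathcal C(s_0)$ from $C_\Sigma(s_0)\le D/4$.

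(c) No algorithm computes, from the channel and $s_0$, rational numbers $F_{m,n}$ such that $\lim_m\lim_nF_{m,n}=C_\Sigma(s_0)$ for all such channels. In particular, no single limit does so.

## V. Applications

### A. Zero capacity

It is shown in [1, Thm. 9] that feedback cannot make a zero capacity positive when the state is stationary, ergodic and unaffected by the inputs. For an unknown initial state, no hypothesis on the channel is needed. Take $p$ uniform, and let $P_\mu(y^n\|x_1^n,x_2^n)$ be the output law for fixed input words when $S_0\sim\mu$.

**Corollary 7.** Let $\pi$ have full support and let $m=2|\mathcal S|$. In any FS-MAC, user 1 can achieve a positive rate if and only if $P_{\mu_j}(y^m\|x_1^m,x_2^m)$ depends on $x_1^m$ for every $j$. The same holds for user 2. In particular, the answer does not depend on the feedback.

*Proof.* Suppose the dependence holds for every $j$. Uniform i.i.d. inputs then give $I(X_1^m;Y^m|X_2^m)\ge\eta$ under each $\mu_j$, for some $\eta>0$. These inputs preserve $\mu_j$, and their successive blocks are independent. Hence $I(X_1^{Lm};Y^{Lm}|X_2^{Lm})\ge L\eta$ for all $L$, and Theorem 4 gives $(\eta/m,0)\in\mathcal C(\pi)$.

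Suppose instead that for some $j$ there is no dependence at length $m$. By marginalization there is none at shorter lengths. We use the standard equivalence test for probabilistic automata [23]. Fix a letter $a\in\mathcal X_1$. Then

$$P_{\mu_j}(y^n\|x_1^n,x_2^n)-P_{\mu_j}(y^n\|a^n,x_2^n)=u\,B_{w_1}\cdots B_{w_n}\mathbf 1,$$

where $w_i=(x_{1i},x_{2i},y_i)$, $u=(\mu_j,-\mu_j)$, and the $B_w$ are block-diagonal matrices of order $m$. The span of the vectors $B_{w_1}\cdots B_{w_i}\mathbf 1$ with $i\le n$ is constant from the first $n$ at which it fails to grow. It is therefore constant from $n=m-1$ on, and the difference vanishes at every length. Thus $I_1(Q,\mu_j)=0$ for all $Q$, and Lemma 3 forces $R_1=0$. ∎

### B. Indecomposable channels with full-support feedback

Say that the feedback has *full support* if there is a set $\mathcal Z\subseteq\mathcal Z_1\times\mathcal Z_2$ such that

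$$K(z_1,z_2,s'|\mathbf x,s)>0\iff (z_1,z_2)\in\mathcal Z\ \text{ and }\ P(s'|\mathbf x,s)>0.$$

This holds when there is no feedback, so the next result contains [1, Thm. 7]. It also holds, for all feedback functions, if every output is possible on every possible transition.

**Corollary 8.** An indecomposable FS-MAC with full-support feedback satisfies (4).

*Proof.* By indecomposability there is $m$ such that each word $\mathbf x^m$ leads to some state $s(\mathbf x^m)$ with positive probability from every initial state. Given $s^*$ and $\sigma$, let $\tau$ be a truncation of $\sigma$ and let $\phi_l$ be the identity. Once $(Z_1^t,Z_2^t,S_t)$ enters $\Omega(s^*,\sigma)$, it stays there.

Every history in $\mathcal Z^t$ is possible from $s^*$. Fix $\zeta\in\mathcal Z$. The current history, followed by $m$ copies of $\zeta$, determines the next inputs $\mathbf x^m$. Let $\kappa$ be the smallest positive entry of $K$. From the true state, this feedback occurs together with the final state $s(\mathbf x^m)$ with probability at least $\kappa^m$. The same outcome is possible from every state, so it lies in $\Omega(s^*,\sigma)$. After $Lm$ steps, the failure probability in (3) is thus at most $(1-\kappa^m)^L$. Apply Theorem 5. ∎

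### C. Unifilar channels

**Corollary 9.** A connected unifilar FS-MAC with perfect feedback satisfies (4).

*Proof.* Identify states that have the same input-output law at all lengths. The result is still connected and unifilar, and it has the same regions $\mathcal C$ and $\mathcal R_n$. We show that it is joinable. The first step is a synchronization argument of the type in [24].

Apply uniform i.i.d. input pairs drawn from common randomness, with $S_0$ uniform. The posterior $\beta_t(s)=\Pr\{S_0=s|\mathbf X^t,Y^t\}$ converges almost surely, and $\beta_\infty(S_0)>0$. When $\beta_t(s)>0$, let $F_t(s)$ be the state reached from $s$ along the observed inputs and outputs.

There are $m$ and $\eta>0$ with the following property. For any distinct states $u,\tilde u$, some input-output word of length $m$ is more than $1+\eta$ times as likely from $u$ as from $\tilde u$. Whenever $F_t(s)\ne S_t$, the word for $(S_t,F_t(s))$ comes next with probability bounded away from zero. It then divides the ratio $\beta_t(s)/\beta_t(S_0)$ by more than $1+\eta$. If $F_t(s)\neq S_t$ for all $t$, the conditional Borel–Cantelli lemma makes this happen infinitely often, and the ratio cannot have a positive limit.

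Almost surely, then, $\beta_\infty(s)>0$ implies $F_t(s)=S_t$ for all large $t$. If $\hat s_t$ maximizes $\beta_t$, it follows that $\Pr\{F_t(\hat s_t)=S_t\}\to1$.

Both encoders adopt this estimate at a large fixed time and track the state from then on. They continue the random inputs until the tracked state is $s^*$, and then follow $\sigma$. If the estimate is correct, connectedness ensures that $s^*$ is reached almost surely. Let $\phi_l$ return the outputs seen since that moment. This gives (3) for large $g$. ∎

## VI. Proof of the Capacity Formula (Theorem 4)

By Lemma 3, it suffices to show that $\limsup\mathcal R_n(\mu_1,\dots,\mu_r)\subseteq\mathcal C(\pi')$ for every $\pi'$.

Put $\bar A_g=\frac1g\sum_{i=1}^gA_p^i$. By the ergodic theorem for finite Markov chains, each row $\bar A_g(s,\cdot)$ is within $\ell_1$-distance $\epsilon_g$ of a mixture $\sum_j\alpha_j(s)\mu_j$, where $\epsilon_g\to0$.

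Let $(R_1,R_2)\in\mathcal R_n(\mu_1,\dots,\mu_r)$, with input law $Q$. Let $W$ be a word of i.i.d. $p$-distributed input pairs whose length is uniform on $\{1,\dots,g\}$. Under $Q^w$, the users send $w$, then use $Q$, and finally pad with constant inputs to depth $n+g$. For every $s$ and $k$,

$$
\begin{aligned}
\mathbf E\,I_k(Q^W,s)
&\overset{(a)}\ge\sum_{s'}\bar A_g(s,s')I_k(Q,s')-g\log|\mathcal Y|-\log|\mathcal S|\\
&\overset{(b)}\ge\sum_j\alpha_j(s)\sum_{s'}\mu_j(s')I_k(Q,s')-(g+n\epsilon_g)\log|\mathcal Y|-\log|\mathcal S|\\
&\overset{(c)}\ge nR_k-(g+n\epsilon_g)\log|\mathcal Y|-2\log|\mathcal S|,
\end{aligned}
$$

where

- (a) is Lemma 1, applied at the end of the word $W$;
- (b) uses $0\le I_k(Q,s')\le n\log|\mathcal Y|$;
- (c) uses the last statement of Lemma 1 and $I_k(Q,\mu_j)\ge nR_k$.

Take $g=\lceil\sqrt n\rceil$. The last line is then $(n+g)R_k-o(n)$, uniformly in $Q$. By Lemma 2, $((R_1-\delta_n)^+,(R_2-\delta_n)^+)$ is achievable for every $\pi'$, where $\delta_n\to0$ does not depend on $(R_1,R_2)$. Since $\mathcal C(\pi')$ is closed, the inclusion follows. ∎

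## VII. Arbitrary Initial Distributions (Theorem 5)

### A. Sufficiency

Take $p$ uniform. The matrix $A_p$ has only one closed class. Otherwise, choose $s^*$ in one of them. A channel started in another never reaches a state occurring in $\Omega(s^*,\sigma)$, which contradicts (3) for $\epsilon<1/|\mathcal S|$.

Let $\mu$ be the stationary law and put $\mathcal C^*=\lim\mathcal R_n(\mu)$. Theorem 4 and Lemma 3 give

$$\mathcal C^*\subseteq\mathcal C(\pi)\subseteq\liminf\mathcal R_n(\pi)$$

for every $\pi$. It remains to prove that $\limsup\mathcal R_n(\pi)\subseteq\mathcal C^*$.

By Theorem 4, $\mathcal C^*$ is the capacity region for an unknown initial state. It is therefore compact, convex by time sharing, and closed under decreasing either rate. So it is enough to compare weighted sums with nonnegative weights. By symmetry, consider $R_1+\lambda R_2$ with $0\le\lambda\le1$. Put

$$J(Q,\pi)=(1-\lambda)I_1(Q,\pi)+\lambda I_3(Q,\pi).$$

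Among the rate pairs allowed by $Q$, the largest weighted sum is $J(Q,\pi)/n$. It is attained at $(I_1,I_3-I_1)/n$. The bounds in (1) and Lemma 1 also hold for $J$. Define

$$v=\limsup_{n\to\infty}\frac1n\max_{Q,s}J(Q,s).$$

By Lemma 1, every point of $\limsup\mathcal R_n(\pi)$ has weighted sum at most $v$. It therefore suffices to prove

$$\limsup_{n\to\infty}\frac1n\max_QJ(Q,\mu)\ge v, \tag{5}$$

because a limit point of the corresponding rate pairs lies in $\mathcal C^*$.

*Step 1: an optimal pair of infinite trees.* Choose a state $s^*$ at which $v$ is attained along a subsequence. Call a pair of trees of depth $t$ *optimal* if it forms the first $t$ levels of input laws $Q_\nu$, of depths $n_\nu\to\infty$, such that $J(Q_\nu,s^*)/n_\nu\to v$. The empty pair is optimal.

Every optimal pair has an optimal extension by one level. To see this, let $V$ be level $t+1$ of the two random trees. Its range is finite and independent of $\nu$, and the trees remain independent given $V$. By (1), conditioning $Q_\nu$ on some value of $V$ lowers $J(Q_\nu,s^*)$ by at most a constant. One such value occurs for infinitely many $\nu$. Along these indices the normalized value still tends to $v$, since its upper limit cannot exceed $v$.

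By induction, there is a pair $\sigma$ of infinite trees all of whose truncations are optimal.

*Step 2: every possible continuation is optimal.* Fix $t$, and let $Q_\nu$ witness the optimality of the first $t$ levels of $\sigma$. For $u\le t$, Lemma 1 gives

$$vn_\nu-o(n_\nu)\le\sum_{h,s}P^\sigma_{s^*}(h,s)\,J(Q_\nu^h,s),$$

where $h$ ranges over pairs of histories of length $u$. By the definition of $v$, each $J(Q_\nu^h,s)$ is at most $vn_\nu+o(n_\nu)$. The weights sum to one and do not depend on $\nu$. Consequently,

$$J(Q_\nu^h,s)=vn_\nu-o(n_\nu)\quad\text{for all }(h,s)\in\Omega(s^*,\sigma)\text{ of length at most }t. \tag{6}$$

This is why matching the support is enough.

*Step 3: joining.* Apply Definition 1 to $s^*$, $\sigma$ and $\epsilon$, obtaining $g,\tau,\phi_1,\phi_2$. Let $t$ be the largest length of a value of $\phi_1$ or $\phi_2$, and take $Q_\nu$ as in Step 2.

Define an input law $Q_\nu'$ of depth $g+n_\nu$ as follows. User $l$ draws a tree from its marginal of $Q_\nu$. It follows $\tau$ for $g$ steps, and then continues with the subtree rooted at $\phi_l(z_l^g)$, padded to depth $n_\nu$. The two users act independently.

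When $S_0\sim\mu$, the event in (3) fails with probability at most $|\mathcal S|\epsilon$. Lemma 1, equation (6) and $J\ge0$ give

$$J(Q'_\nu,\mu)\ge(1-|\mathcal S|\epsilon)\,vn_\nu-o(n_\nu).$$

Letting $\nu\to\infty$ and then $\epsilon\to0$ proves (5). This proves part (a), and with it the "if" direction of part (b). ∎

### B. Necessity for nested feedback

Let $z_2=\psi(z_1)$, and apply $\psi$ to histories letter by letter. Suppose that (3) cannot be met for some $s^*$, $\sigma$ and $\epsilon\in(0,1)$. For histories $h_1$ and $h_2$ of the two users, define

$$B(h_1)=\{s:(h_1,\psi(h_1),s)\in\Omega(s^*,\sigma)\},\qquad \mathcal B(h_2)=\{B(h_1):\psi(h_1)=h_2\}.$$

Both maps take finitely many values.

Extend $K$ as follows. User 1 additionally inputs a set $B\subseteq\mathcal S$ and a $D$-bit word $d$. User 2 additionally inputs a family $\mathcal B$ from the range of $\mathcal B(\cdot)$. The output is $(z_1,z_2,e)$. Here $e=d$ if the current state $s$ satisfies $s\in B\in\mathcal B$, and $e$ is erased otherwise. Choose $D\ge2c/\epsilon$, with $c$ as in (2).

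From $s^*$, the users can follow $\sigma$ and announce $B(z_1^{i-1})$ and $\mathcal B(z_2^{i-1})$ at time $i$. Nothing is erased. With uniform data, this input law has $I_1(Q,s^*)\ge nD$.

Now let $S_0$ be uniform, fix any trees, and consider time $g+1$. The announced family $\mathcal B$ is a function of $z_2^g$. Let $\phi_2(z_2^g)$ be a history $h_2$ with $\mathcal B(h_2)=\mathcal B$. User 1 knows $z_2^g$, and hence $h_2$. If its announced set $B$ belongs to $\mathcal B$, let $\phi_1(z_1^g)$ be a history $h_1$ with $\psi(h_1)=h_2$ and $B(h_1)=B$. Otherwise choose it arbitrarily.

An unerased word at time $g+1$ implies the event in (3). So every word is erased with probability greater than $\epsilon$. By (2) and Lemma 3, the sum capacity for an unknown initial state is at most

$$c+(1-\epsilon)D\le(1-\epsilon/2)D.$$

Let $\pi$ be the mixture of $s^*$, with weight $1-\epsilon/4$, and the uniform law. It has full support, so this bound applies to $\mathcal C(\pi)$. But Lemma 1 gives $((1-\epsilon/4)D,0)\in\liminf\mathcal R_n(\pi)$. Hence (4) fails. ∎

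## VIII. Nonexistence of a General Formula (Theorem 6)

We construct a channel that runs a Turing machine and stores its tape with the encoders. The machine decides when data get through.

### A. The channel

Let $M$ be a Turing machine with a single one-sided tape. It starts on the blank tape, never halts, and may toss a fair coin at each step. Some of its control states are *flagged*. Write a configuration as the used part of the tape, with the control state inserted before the scanned square, followed by an end marker.

Given the coin, a finite transducer can read one configuration from left to right and write the next, emitting at most 16 symbols per symbol read. Add a padding symbol that the transducer otherwise ignores. We can then make it emit exactly 16 symbols for every symbol read, with the end marker last in each configuration.

Feed the transducer its own output. This defines a sequence of *cells* $m_1,m_2,\dots$. The cells $m_1,\dots,m_{15}$ hold the padded initial configuration, and reading $m_i$ produces $m_{16i},\dots,m_{16i+15}$. Configuration $j$ occupies the indices $16^j\le t<16^{j+1}$. Call this interval *pass* $j$. The *gate* is closed during pass $j\ge1$ if configuration $j-1$ is flagged, and is open otherwise.

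Identify the cell alphabet with a subset of a prime field $\mathbb F_q$, where $q\ge32$. User 1 owns the odd cells and user 2 the even ones. Each user inputs a triple in $\mathbb F_q^3$. User 1 also inputs an echo bit and a $D$-bit word $d$. The output is $(z_1,z_2,e)$, and user $l$ sees only $z_l$. Take $D=\lceil16c\rceil$, noting that $c$ in (2) does not depend on $D$.

The channel goes through a succession of *lives*, each with a hidden bit $\theta$. At its first step, a life draws $a,b,\rho_0$ independently and uniformly from $\mathbb F_q$. Step $t$ of the life consists of the following operations.

1. *Echo.* If $t\ge2$, user 1 must input the challenge bit sent at step $t-1$.
2. *Read.* If $t=16i$, the triple $(m',\rho',u')$ input by the owner of cell $i$ must satisfy $u'=am'+b\rho'+\rho''$. Here $\rho''$ is the second entry of the previously accepted triple, or $\rho_0$ if $i=1$. The transducer then reads $m'$. Its behavior on malformed input is arbitrary.
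3. *Write.* The channel takes the next cell $m_t$, draws $\rho_t$ uniformly, and sends
$$(m_t,\ \rho_t,\ u_t),\qquad u_t=am_t+b\rho_t+\rho_{t-1},$$
to the owner of cell $t$. It sends a fresh fair challenge bit to user 1. It sets $e=d$ if $\theta=1$ and the gate is open, and erases $e$ otherwise.

The tags $u_t$ are the signatures of Feige and Shamir [20].

If either test fails, the channel moves to a *dead* state. On failure and while dead, its feedback is constant and $e$ is erased. At each step it stays dead with probability $1/2$. Otherwise it begins a new life, with a fresh $\theta$ that equals 1 with probability $1/16$. The initial state $s_0$ is the beginning of a life with $\theta=1$.

The channel needs to remember only $a,b,\rho_{t-1},\rho'',\theta$, the challenge bit, $t\bmod32$, and the transducer's finite memory, including the gate. Keep only the states reachable from the dead state. From any state and under any two fixed input pairs, the channel is dead after two steps with probability at least $1/4$, because of the echo test. It is therefore connected and indecomposable.

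Call the encoders *honest* if they echo correctly and return each triple unchanged. Then the first life never ends, and the gate follows $M$.

### B. A bound for arbitrary encoders

Regard the coins of $M$ in the first life as a sequence drawn in advance.

**Lemma 10.** Start from $s_0$, and fix coins for which $M$ closes the gate during pass $j$. For $n=16^{j+1}-1$ and any code-trees, the conditional expectation of the number $N$ of unerased words is at most $3n/16$.

*Proof.* Consider the *ideal run*, in which both tests are skipped and the transducer always reads the true cell. The symbols $m_t$ are then fixed by the coins. For each cell $t$ owned by user $l$, the value $\rho_t$ is uniform, and $u_t$ is masked by $\rho_{t-1}$, which that user never sees. Hence the entire ideal feedback of either user, taken alone, is independent of $(a,b)$.

Give user $l$ its ideal feedback, and consider its first incorrect triple, if there is one. The error $(\Delta m,\Delta\rho,\Delta u)\ne0$ is a function of this feedback, so it is independent of $(a,b)$. Therefore

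$$\Delta u=a\,\Delta m+b\,\Delta\rho \tag{7}$$

holds with probability at most $1/q$.

The real first life agrees with the ideal run until the first failed echo or incorrect triple. That triple is accepted only if (7) holds for its sender. So, with probability at least $1-2/q$, the first life agrees with the ideal run for as long as it lasts. In that case it delivers at most $16^j-1\le n/16$ words by time $n$.

The bits $\theta$ of later lives affect neither the feedback nor the tests. They are independent of the inputs, the gates and the durations of the lives. Later lives therefore deliver at most $n/16$ words in expectation. Altogether,

$$\mathbf EN\le\frac n{16}+\frac{2n}{q}+\frac n{16}\le\frac{3n}{16}.\qquad∎$$

Let $G$ be an event of positive probability, determined by the coins, on which the gate is closed during pass $j$. Lemma 10 and (2) give, for every input law,

$$H(Y^n|G)\le nD/4,\qquad n=16^{j+1}-1. \tag{8}$$

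### C. Completion of the proof

*Part (a).* Let $M$ be deterministic and flag every second configuration. Put $n=16^{j+1}-1$. If the gate is open during pass $j$, honest encoders with uniform data give $(15D/16,0)\in\mathcal R_n(s_0)$. If it is closed, (8) bounds every sum rate in $\mathcal R_n(s_0)$ by $D/4$. Both cases occur infinitely often, so the limit does not exist.

*Part (b).* A pair $(R_1,R_2)$ belongs to $\mathcal C(s_0)$ exactly when, for every $i$, there is $n_0$ such that every $n\ge n_0$ admits a code with rates $(R_l-1/i)^+$ and error probability at most $1/i$. The existence of a code of a given length is decidable. Membership is therefore in $\Pi^0_3$.

For hardness, let $A$ be any $\Pi^0_3$ set. Finiteness of a recursively enumerable set is $\Sigma^0_2$-complete [22]. Hence there are uniformly recursively enumerable sets $E_{\alpha,i}$ such that

$$\alpha\in A\iff E_{\alpha,i}\text{ is finite for every }i\ge1.$$

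Let $M_\alpha$ toss coins until the first head, thereby choosing $i$ with probability $2^{-i}$. It then enumerates $E_{\alpha,i}$, and visits a flagged state once for each new element. The resulting channel and the integer $D$ are computable from $\alpha$.

Suppose that $\alpha\in A$. With honest encoders, only finitely many words are erased, almost surely, and the erasures do not depend on the data. In a uniform random codebook, a wrong codeword agrees with $N$ unerased words with probability $2^{-DN}$. Every $R_1<D$ is thus achievable, and $(D,0)\in\mathcal C(s_0)$.

Suppose that $\alpha\notin A$. Choose $i$ with $E_{\alpha,i}$ infinite, and let $G$ be the event that the coins select $i$. On $G$ the gate is closed during a fixed infinite set of passes. The event $G$ is independent of the messages and has probability $2^{-i}$. Codes with vanishing error probability therefore also have vanishing error probability given $G$. Fano's inequality and (8), applied at the ends of these passes, give $R_1+R_2\le D/4$.

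*Part (c).* Suppose that such numbers $F_{m,n}$ were computable. By two applications of the limit lemma [22], $C_\Sigma(s_0)$ could be approximated to any accuracy with the oracle $\emptyset''$. By part (b), every $\Pi^0_3$ set would then be $\Delta^0_3$. This contradicts the strictness of the arithmetical hierarchy. ∎

## IX. Conclusions and Future Directions

For an unknown initial state, directed information describes the capacity region of every FS-MAC with time-invariant feedback. For an arbitrary initial distribution it does so under joinability, which is the exact condition on a nested feedback kernel. Outside that condition, even connectedness and indecomposability together do not guarantee a limit formula. The formulas proved here remain multi-letter.

Three questions are left open.

1. Does (4) hold for every connected FS-MAC with perfect feedback? Corollaries 8 and 9 give partial answers. Theorem 5(b) does not decide the question, because its extension has an output that is not fed back.
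2. What is the exact condition for feedback that is not nested? There we have proved only that joinability is sufficient.
3. Can $\mathcal R_n(s_0)$ fail to converge under nested feedback? The construction in Section VIII needs each encoder's feedback to be hidden from the other.

## Appendix: Proof of Lemma 2

We concatenate code-trees, as in [1], and use threshold decoding. Call $k$ *active* if the lemma imposes its inequality. Put $\underline I_k=\min_s\mathbf E\,I_k(Q^W,s)$, and choose $\gamma>0$ such that

$$nR_k<\underline I_k-\log|\mathcal S|-2\gamma$$

for all active $k$.

Use $L$ blocks of length $n$. Draw $W_1,\dots,W_L$ independently as copies of $W$. For each user, message and block $b$, independently draw a tree from that user's marginal of $Q^{W_b}$. The tree responds only to the feedback within its own block. Define

$$
i_1(w,t_1,t_2,y^n|s)=\log\frac{P(y^n|t_1,t_2,s)}{\sum_{t_1'}Q^w_1(t_1')P(y^n|t_1',t_2,s)},
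$$

with value $-\infty$ when the numerator is zero. Define $i_2$ symmetrically, and define $i_3$ by averaging over both trees in the denominator.

The decoder accepts a message pair if there is a state sequence in $\mathcal S^L$, one state per block, for which the sum of $i_k$ over the blocks is at least $L(\underline I_k-\gamma)$ for every active $k$. It outputs the accepted pair if there is exactly one.

For the transmitted pair, use the true states at the beginnings of the blocks. Given the earlier blocks, each summand has mean at least $\underline I_k$, and the summands are almost surely bounded. By Azuma's inequality, this pair is accepted with probability tending to one, from every initial state.

Consider a pair that is wrong only in the first message. Given $W_1,\dots,W_L$, its first-user trees are independent of the outputs and of the second-user trees. For each fixed state sequence, therefore, $\mathbf E\,2^{\sum i_1}\le1$. By Markov's inequality and a union bound, the pair is accepted with probability at most $|\mathcal S|^L2^{-L(\underline I_1-\gamma)}$. The other two error types are handled in the same way with $i_2$ and $i_3$. Error types with inactive $k$ cannot occur.

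Summing over the wrong pairs gives $O(2^{-L\gamma})$. Averaging over the ensemble and a uniform initial state yields deterministic codes whose error probability vanishes from every state. The slack in the rates allows padding to lengths that are not multiples of $n$. ∎
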